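\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\dd}{\,\textup{d}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Bounds in the strong-type Furstenberg--S\'ark\"ozy theorem]{Polynomial and nearly optimal bounds in the strong-type Furstenberg--S\'ark\"ozy theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\beta\in(0,\infty)$, $\beta\neq1$, and let $A$ be a subset of the unit square of measure $\delta\leq1/2$. We find a point $(x_0,y_0)\in A$ from which every curve $y-y_0=a(x-x_0)^\beta$, $0<a<\infty$, returns to $A$ at distance at least $\delta^C$. Durcik, Kova\v{c}, and Stip\v{c}i\'{c} obtained one interval of parameters $a$ and the gap $\exp(-\delta^{-C})$. When $\beta>1$ and the interval may depend on $A$, we determine the optimal exponents: the gap can be $c\delta$ and the interval can have length $c\delta/\log(1/\delta)$, but the logarithm cannot be replaced with a constant. For parabolas and a prescribed compact interval, the optimal exponent of the gap lies between $2$ and $4$.
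\end{abstract}

\maketitle

\section{Introduction}

Curvature can force large subsets of the plane to contain patterns whose linear counterparts are avoidable. Kuca, Orponen, and Sahlsten \cite{KOS} proved a continuous version of the Furstenberg--S\'ark\"ozy theorem: a compact planar set of Hausdorff dimension close enough to $2$ has two distinct points differing by a vector $(u,u^2)$. Bruce and Pramanik \cite{BP} extended this to curves of finite type. In a set of positive measure such pairs exist for all tiny $u$, so there one asks for a \emph{gap}, meaning a lower bound for $u$ in terms of the measure.

Durcik, Kova\v{c}, and Stip\v{c}i\'{c} \cite{DKS} considered many curves issuing from one point. Fix $\beta\in(0,\infty)$, $\beta\neq1$, and write
\[ \Gamma_a(\rho):=\{(u,au^\beta):u\geq\rho\}. \]
Their main theorem concerns a set $A\subseteq[0,1]^2$ of measure $|A|\geq\delta$. With $\rho=\exp(-\delta^{-C})$, it provides a point $z\in A$ and an interval $I$ such that
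\begin{equation}\label{eq:beam}
I\subseteq[\rho,1/\rho],\qquad |I|\geq\rho,\qquad A\cap(z+\Gamma_a(\rho))\neq\emptyset\ \text{ for all }a\in I.
\end{equation}
They also observed that Nikodym sets rule out $\beta=1$. Two questions arise: how many of the curves can be used, and how large can $\rho$ be? Our first result uses all of them, with a polynomial gap.

\begin{theorem}\label{thm:all}
For every $\beta\in(0,\infty)$, $\beta\neq1$, there is $C\geq1$ such that the following holds. If $0<\delta\leq1/2$ and $A\subseteq[0,1]^2$ is measurable with $|A|\geq\delta$, then some $z\in A$ satisfies
\[ A\cap\big(z+\Gamma_a(\delta^C\min\{1,a^{-1/\beta}\})\big)\neq\emptyset\quad\text{for every }a\in(0,\infty). \]
\end{theorem}

The factor $a^{-1/\beta}$ is necessary, because the curve has left the square once $au^\beta>1$. The points found are at distance at least $\delta^{C\max\{1,\beta\}}$ from $z$. Since dilations permute the curves, we can apply this in a large square. Thus, if $A\subseteq\R^2$ has positive upper Banach density, then for every $L$ there is $z\in A$ from which every curve with $a\in(0,\infty)$ meets $A$ at distance at least $L$. This answers the question about $I=(0,\infty)$ posed after \cite[Theorem~2]{DKS}. The substance here is the gap: without it, the answer can already be deduced from the maximal theorem of Marletta and Ricci \cite{MR} by a differentiation argument.

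If the interval is allowed to depend on $A$, as it does in \eqref{eq:beam}, we can find the optimal powers of $\delta$.

\begin{theorem}\label{thm:sharp}
For every $\beta>1$ there is $c>0$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item If $0<\delta\leq1/2$ and $A\subseteq[0,1]^2$ is measurable with $|A|\geq\delta$, then there are $z\in A$ and an interval $I\subseteq[1,\infty)$ such that
\[ |I|\geq\frac{c\delta}{\log(1/\delta)}\qquad\text{and}\qquad A\cap(z+\Gamma_a(c\delta))\neq\emptyset\ \text{ for all }a\in I. \]
\item If $\beta\leq2$, one can also have $\sup I\leq1/(c\delta)$, after replacing $\log$ with $\log^3$.
\item Given $0<\kappa<1$, for every sufficiently small $\delta$ there is a set $A\subseteq[0,1]^2$ with $|A|\geq\delta$ such that, for each $z\in A$, every interval $I\subseteq(0,\infty)$ of length $\kappa\delta$ contains some $a$ with $A\cap(z+\Gamma_a(\kappa\delta))=\emptyset$.
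\end{enumerate}
\end{theorem}

In (a) we automatically have $\sup I\leq(c\delta)^{-\beta}$. The strip $[0,\delta]\times[0,1]$ shows that the gap $c\delta$ is optimal, and by (c) the accompanying length is optimal up to the logarithm. For $1<\beta\leq2$, and so for parabolas, \eqref{eq:beam} holds as written with $\rho=c\delta/\log^3(1/\delta)$ and fails with any constant multiple of $\delta$. For $\beta<1$ the theorem applies after interchanging the axes; it then measures the gap vertically and the length in the parameter $a^{-1/\beta}$.

Prescribing the interval changes the exponent, so Theorems~\ref{thm:all} and \ref{thm:sharp} cannot be merged. The next result quantifies this and also covers fractal sets.

\begin{theorem}\label{thm:fixed}
For every $\beta>1$ there is $s\in(0,1/4]$, with $s=1/4$ when $\beta=2$, such that the following hold.
\begin{enumerate}[\upshape(a)]
\item For every compact interval $I\subseteq(0,\infty)$ and every $C>1/s$ there is $c>0$ such that each measurable $A\subseteq[0,1]^2$ with $|A|\geq\delta>0$ contains a point $z$ with $A\cap(z+\Gamma_a(c\delta^C))\neq\emptyset$ for all $a\in I$.
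\item Every Borel set $A\subseteq\R^2$ of Hausdorff dimension greater than $2-s/\beta$ contains a point $z$ such that, for every $a>0$, we have $z+(u,au^\beta)\in A$ for some $u>0$.
\item For $\beta=2$, part \textup{(a)} fails for every $C<2$, even if $I$ is a single point.
\end{enumerate}
\end{theorem}

In particular, the theorem of \cite{KOS} holds above dimension $15/8$, with one starting point for all parabolas. We do not determine the best exponents in Theorems~\ref{thm:all} and \ref{thm:fixed}, nor the exact unbounded factor needed in Theorem~\ref{thm:sharp}(a).

Several ideas are borrowed. Blowing up an anisotropic box of nearly maximal mass comes from \cite{KOS}, and positive definite weights on forbidden differences go back to Kamae and Mend\`es France \cite{KM}. Curved maximal functions already drive \cite{DKS}, and local smoothing was used to find intervals of pinned distances in \cite{IL,BFOP}. Section~\ref{sec:cells} draws on the $\textup{L}^2$ method and the selection of good directions for pinned distances \cite{Liu,KS,GIOW}. Theorem~\ref{thm:fixed}(c) adapts a construction of Pohoata \cite{Poh}.

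\section{Analytical reduction}

We write $X\lesssim Y$ for $X\leq CY$, and $X\sim Y$ if $X\lesssim Y\lesssim X$. Constants may depend on $\beta$ and on parameters declared fixed. Dyadic numbers are integer powers of $2$, and $\widehat g(\xi)=\int g(z)e^{-iz\cdot\xi}\dd z$.

Fix $\psi\in\textup{C}_c^\infty(0,\infty)$ and a nondegenerate compact interval $\Lambda\subseteq(0,\infty)$. Put
\[ T_ag(x,y):=\int_0^\infty g(x+u,y+au^\beta)\psi(u)\dd u,\qquad T^*g:=\sup_{a\in\Lambda\cap\mathbb{Q}}|T_ag|. \]
For continuous $g$ the restriction to rational $a$ makes no difference. Let $P_\lambda$, $\lambda=1,2,4,\ldots$, be smooth Littlewood--Paley projections summing to the identity. Our only deep input is
\begin{equation}\label{eq:LS}
\|T^*P_\lambda g\|_4\lesssim\lambda^{-\gamma}\|P_\lambda g\|_4\qquad\text{for every fixed }\gamma<1/4.
\end{equation}
The constant depends on $\psi$ through its support and finitely many derivatives.

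This is a standard consequence of sharp local smoothing, due to Guth, Wang, and Zhang \cite{GWZ} for the wave equation and to Gao, Liu, Miao, and Xi \cite{GLMX} for general phases. The case we need is the following. Let $\Phi$ be real, smooth, and homogeneous of degree one, with Hessian of rank one, on a closed cone in $\R^2\setminus\{0\}$. Let $b(t,\xi)$ be a symbol of order zero, supported in that cone and compactly in $t$. Then $g\mapsto\int e^{i(z\cdot\xi+t\Phi(\xi))}b(t,\xi)\widehat g(\xi)\dd\xi$ maps $\textup{W}^{\varepsilon,4}(\R^2)$ to $\textup{L}^4(\R^3)$ for every $\varepsilon>0$. By stationary phase, $T_a$ has this form up to a smoothing operator, with a symbol of order $-1/2$ and
\[ t=a^{1/(1-\beta)},\qquad \Phi(\xi)=c_\beta\,\xi_1|\xi_1/\xi_2|^{1/(\beta-1)},\qquad -\xi_1/\xi_2\sim1, \]
where $c_\beta\neq0$. Sobolev embedding in $t$ costs $\lambda^{1/4}$, which gives \eqref{eq:LS}.

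Bernstein's inequality yields $\|T^*P_\lambda g\|_\infty\lesssim\lambda^{1/2}\|P_\lambda g\|_4$. Together with \eqref{eq:LS}, this gives $\|T^*P_\lambda g\|_5\lesssim\lambda^{-1/11}\|P_\lambda g\|_4$. Summing in $\lambda$, with the additional factor $\min\{1,\lambda|h|\}$ in the second case, we obtain
\begin{equation}\label{eq:improving}
\|T^*g\|_5\lesssim\|g\|_4,\qquad \|T^*(g-g(\cdot-h))\|_5\lesssim|h|^{1/11}\|g\|_4.
\end{equation}

For any $\Lambda\subseteq(0,\infty)$ and a compact set $A\subseteq[0,1]^2$ define
\[ X(A;\Lambda,\rho):=\{z\in A: A\cap(z+\Gamma_a(\rho))=\emptyset\text{ for some }a\in\Lambda\}. \]
Call $A$ \emph{$(\Lambda,\rho)$-avoiding} if $X(A;\Lambda,\rho)=A$. Missing a compact set is an open condition on $(z,a)$. Hence $X(A;\Lambda,\rho)$ is relatively open in $A$. Its compact subsets are $(\Lambda,\rho)$-avoiding, so by inner regularity any bound for the measure of avoiding sets also holds for $X(A;\Lambda,\rho)$.

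The positive results will follow from three propositions. An \emph{$r$-box} is a translate of $[0,r]\times[0,r^\beta]$. For a measure $\mu$ and a fixed $\sigma>0$ put
\[ \Theta_\mu(r):=r^\sigma\sup\{\mu(R)/|R|:R\text{ is an $r$-box}\}. \]

\begin{proposition}\label{prop:fixed}
For $\beta>1$ there is $s\in(0,1/4]$, with $s=1/4$ when $\beta=2$, such that the following holds. Fix $0<\sigma<s$ and a compact interval $\Lambda\subseteq(0,\infty)$. There is $C$ such that every finite Borel measure $\mu$ on a $(\Lambda,\rho)$-avoiding set $A$ satisfies
\[ \mu(A)\leq C\sup_{0<r\leq C\rho}\Theta_\mu(r). \]
In particular, $|A|\lesssim\rho^\sigma$.
\end{proposition}

\begin{proposition}\label{prop:all}
For every $\beta\in(0,\infty)$, $\beta\neq1$, there is $c>0$ such that every $((0,1],\rho)$-avoiding set $A$ satisfies $|A|\lesssim\rho^c$.
\end{proposition}

\begin{proposition}\label{prop:cells}
For $\beta>1$ there is $C_*$ with the following property. Let $A\subseteq[0,1]^2$ be compact, let $0<\alpha\leq1$, and let $p\leq q\leq1$ be dyadic. Tile the unit square with cells of width $p$ and height $q$, and let $H$ be the union of the cells in which $A$ has density at least $\alpha$. If $|H|\geq C_*q$, then there are $z\in A$ and an interval $I\subseteq[1,C_*q/p^\beta]$ such that
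\[ |I|\gtrsim\frac{\alpha^2q^{1+\beta}p^{-\beta}}{\log(2/(\alpha q))}\qquad\text{and}\qquad A\cap(z+\Gamma_a(p))\neq\emptyset\ \text{ for all }a\in I. \]
\end{proposition}

\section{Proof of Proposition~\ref{prop:fixed}}

The exponent $s$ comes from a positivity property of a single curve.

\begin{lemma}\label{lem:positive}
For $\beta>1$ there is $s\in(0,1/4]$ such that
\[ m(\xi,\eta):=\int_0^\infty\cos(\xi u+\eta u^\beta)e^{-u}u^{s-1}\dd u\geq0\qquad\text{for all }\xi,\eta\in\R. \]
For $\beta=2$ one can take $s=1/4$.
\end{lemma}

\begin{proof}
Let $u_0=\frac12\min\{1,|\xi|^{-1},|\eta|^{-1/\beta}\}$. On $[0,u_0]$ the phase has modulus at most $1$, so this interval contributes at least $u_0^s/(4s)$. For $t=2^ju_0$, $j\geq0$, van der Corput's lemma bounds the contribution of $[t,2t]$ by a constant times
\[ t^se^{-t}(1+t|\xi|+t^\beta|\eta|)^{-1/2}\lesssim u_0^s2^{-j/4}, \]
uniformly in $s\leq1/4$. Thus any sufficiently small $s$ works.

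Now let $\beta=2$ and $s=1/4$. By continuity assume $\eta\neq0$, and write $e^{-u}=\pi^{-1}\int e^{i\theta u}(1+\theta^2)^{-1}\dd\theta$. The resulting partial integrals in $u$ are bounded uniformly in $\theta$, by van der Corput's lemma, so we may change the order of integration. After conjugation and scaling, it suffices to prove $\operatorname{Re}G(t)\geq0$ for $t\in\R$, where
\[ G(t):=\int_0^\infty e^{i(2tu-u^2)}u^{-3/4}\dd u. \]
At $u=x+iy$ the exponential has modulus $e^{-2y(t-x)}$, which justifies the changes of contour below. Rotating to $u=re^{-i\pi/4}$ gives
\[ \operatorname{Re}G(t)=\int_0^\infty e^{br-r^2}\cos(br-\pi/16)\,r^{-3/4}\dd r,\qquad b=\sqrt2\,t. \]

If $0\leq t\leq1$, the integrand is nonnegative on $[0,1]$. The interval $[0,1/2]$ contributes at least $e^{-1/4}\cos(0.52)\,2^{7/4}>2$. The tail $r>1$ has modulus at most $e^{1/2}\sqrt\pi/2<3/2$.

If $t<0$, substitute $x=|b|r$. The function $e^{-x}\cos(x+\pi/16)x^{-3/4}$ is nonnegative on $[0,1]$, with integral there greater than $1$, and its absolute integral over $[1,\infty)$ is at most $1/e$. The remaining Gaussian factor is decreasing, so the total is positive.

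If $t\geq1$, integrate instead along the ray $u=ir$, $r>0$, and then along the line $u=t+re^{-i\pi/4}$, $r\in\R$. The ray gives $e^{i\pi/8}\int_0^\infty e^{-2tr+ir^2}r^{-3/4}\dd r$, with real part at least
\[ \cos(\pi/8)\,\Gamma(1/4)(2t)^{-1/4}-\Gamma(9/4)(2t)^{-9/4}\geq(2.81-0.24)\,t^{-1/4}. \]
On the line, the exponential has modulus $e^{-r^2}$ and $|u|\geq t/\sqrt2$. Its contribution has modulus at most $2^{3/8}\sqrt\pi\,t^{-3/4}<2.31\,t^{-1/4}$.
\end{proof}

We claim that for a sufficiently small fixed $\varepsilon>0$ the following situation is impossible:
\begin{quote}
$(*)$ $\mu$ is a probability measure on a $(\Lambda',\varepsilon)$-avoiding set $A$, where $\Lambda'\subseteq\Lambda$ is an interval of length at most $\varepsilon$, and $\Theta_\mu(r)\leq2$ for $0<r\leq1$.
\end{quote}
Assume $(*)$; the bound on $\Theta_\mu(r)$ is then trivially true for $r>1$ too. Let $g=\mu*\phi$, where $\phi$ is a smooth probability density supported in a small disk about the origin, with $\widehat\phi\geq0$. By compactness we can make the disk so small that for each $z\in A$ some $z+\Gamma_a(\varepsilon)$, $a\in\Lambda'$, misses the support of $g$. Fix $a_0\in\Lambda'$. By Fourier inversion,
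\begin{equation}\label{eq:lower}
\iint_{u>0}g(z+(u,a_0u^\beta))e^{-u}u^{s-1}\dd u\dd\mu(z)
=\frac1{4\pi^2}\int|\widehat\mu(\xi)|^2\widehat\phi(\xi)m(\xi_1,a_0\xi_2)\dd\xi\gtrsim1.
\end{equation}
Indeed, the three factors are nonnegative, and they are bounded below on a fixed neighborhood of the origin.

Take a smooth $\psi\geq0$ supported in $[1/2,2]$ whose dyadic dilates sum to $1$. The left side of \eqref{eq:lower} is $\sum_rr^s\int T^r_{a_0}g\dd\mu$, summed over dyadic $r\leq2$, where
\[ T_a^rg(z):=\int g(z+(ru,ar^\beta u^\beta))\,e^{-ru}u^{s-1}\psi(u)\dd u. \]
Fix $\gamma\in(\sigma,1/4)$ and put $c=(\gamma-\sigma)/(1+\gamma)$. We will show
\begin{equation}\label{eq:scale}
\int\sup_{a\in\Lambda}T_a^rg\dd\mu\lesssim r^{-\sigma},\qquad
\int\sup_{a\in\Lambda'}|T_a^rg-T_{a_0}^rg|\dd\mu\lesssim\varepsilon^cr^{-\sigma}.
\end{equation}

Push $\mu$ and $g\dd z$ forward by $(x,y)\mapsto(x/r,y/r^\beta)$, obtaining probability measures $\mu_r$ and $g_r\dd z$. Then $T_a^rg$ becomes $r^{-1-\beta}T_ag_r$, with cutoffs that are smooth uniformly in $r$. A square of side $1/\lambda$ is covered by $O(\lambda^{\beta-1})$ of the $(1/\lambda)$-boxes. So both measures give it mass $O(h\lambda^{-2})$, where $h:=r^{1+\beta-\sigma}\lambda^\sigma$. Their convolutions with $\omega_\lambda(z):=\lambda^2(1+\lambda|z|)^{-3}$ are therefore $O(1)$ in $\textup{L}^1$ and $O(h)$ in $\textup{L}^\infty$. Since $T_a$ commutes with convolutions, $T^*P_\lambda g_r\lesssim\omega_\lambda*T^*P_\lambda g_r$. By \eqref{eq:LS},
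\[ \int T^*P_\lambda g_r\dd\mu_r\lesssim\|\mu_r*\omega_\lambda\|_{4/3}\,\lambda^{-\gamma}\|P_\lambda g_r\|_4\lesssim h\lambda^{-\gamma}. \]
Also $|(T_a-T_{a_0})P_\lambda g_r|\lesssim\varepsilon\|\partial_yP_\lambda g_r\|_\infty\lesssim h\varepsilon\lambda$ for $a\in\Lambda'$. Summing $\lambda^{\sigma-\gamma}$ and $\lambda^\sigma\min\{\lambda^{-\gamma},\varepsilon\lambda\}$ over $\lambda$ proves \eqref{eq:scale}.

If $r\geq2\varepsilon$, then each $z\in A$ has $T_a^rg(z)=0$ for some $a\in\Lambda'$, and we use the second bound in \eqref{eq:scale}. For smaller $r$ we use the first. Now \eqref{eq:lower} gives $1\lesssim\varepsilon^c+\varepsilon^{s-\sigma}$, which proves the claim.

Let $\mu$ and $A$ be as in the proposition. We may assume that $\mu(A)>0$ and that the supremum there is finite. Split $\Lambda$ into $O(1)$ intervals $\Lambda'$ of length at most $\varepsilon$. For one of them, $X(A;\Lambda',\rho)$ contains a compact set $A'$ with $\mu(A')\gtrsim\mu(A)$. Let $\mu'=\mu|_{A'}$ and $S=\sup_{0<r\leq1}\Theta_{\mu'}(r)<\infty$. Choose an $r$-box $R$, $r\leq1$, with $r^\sigma\mu'(R)/|R|\geq S/2$.

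Map $R$ onto the unit square by a translation and a diagonal dilation, which preserve the parameter $a$. The normalized image of $\mu'|_R$ has $\Theta\leq2$ and lives on a $(\Lambda',\rho/r)$-avoiding set. The claim forces $r<\rho/\varepsilon$. Finally, $\mu(A)\lesssim\Theta_{\mu'}(1)\leq S\leq2\Theta_\mu(r)$. \qed

\section{Proof of Proposition~\ref{prop:all}}

For every $\beta\neq1$ there is $\sigma>0$ such that
\begin{equation}\label{eq:onescale}
\text{every $([1,2],\rho)$-avoiding set has measure }O(\rho^\sigma).
\end{equation}
For $\beta>1$ this is Proposition~\ref{prop:fixed}. For $\beta<1$, interchanging the axes produces a $([2^{-1/\beta},1],2\rho^\beta)$-avoiding set for the exponent $1/\beta$. We need to sum \eqref{eq:onescale} over infinitely many dyadic ranges of $a$. The gain from $\textup{L}^4$ to $\textup{L}^5$ in \eqref{eq:improving} will make this possible.

Let $\delta=|A|>0$ and $A^y=\{x:(x,y)\in A\}$. Divide $[0,1]$ into $n=\lceil12/\delta\rceil$ equal intervals. For a set of $y$ of measure at least $\delta/2$ we have $|A^y|\geq\delta/2$, and then $A^y$ has density at least $\delta/4$ in at least three of these intervals. Hence there are two nonadjacent intervals, and a set $Y\subseteq[0,1)$ with $|Y|\gtrsim\delta^3$, such that $A^y$ has density at least $\delta/4$ in both whenever $y\in Y$. Translate and stretch the $x$-axis so that the space between them becomes $(1,2)$. Keeping the name $A$, we now have
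\begin{equation}\label{eq:slices}
|A^y\cap[0,1]|\gtrsim\delta^2,\qquad|A^y\cap[2,3]|\gtrsim\delta^2\qquad(y\in Y).
\end{equation}
Put $\rho'=n\rho$; we may assume $\rho'\leq1$. For every $z\in A$ there is a rational $a(z)\in(0,1]$ such that $z+\Gamma_{a(z)}(\rho')$ misses $A$. Taking the first one in a fixed enumeration makes $a(z)$ measurable.

Remove from $Y$ all half-open dyadic intervals $J\subseteq[0,1)$ with $|Y\cap J|<|Y||J|/2$. Considering the maximal ones shows that the remaining set $Y'$ has measure at least $|Y|/2$. Thus $B:=A\cap([0,1]\times Y')$ has measure $\gtrsim\delta^5$. It is partitioned by the sets
\[ B_J:=\{z=(x,y)\in B:y\in J,\ |J|\leq a(z)<2|J|\}, \]
where $J\subseteq[0,1)$ is dyadic. Vertical rescaling and \eqref{eq:onescale} give
\begin{equation}\label{eq:theta}
\theta_J:=|B_J|/|J|\lesssim(\rho')^\sigma.
\end{equation}

Let $f$ be the indicator of $A\cap([2,3]\times\R)$, let $f_J(x)=|J|^{-1}\int_Jf(x,y)\dd y$, and let $J^*$ be the union of $J+j|J|$ over the integers $0\leq j\leq\lceil2\cdot3^\beta\rceil$. Take $\psi=1$ on $[1,3]$. For $z\in B_J$, the curve with parameter $a(z)$ crosses $[2,3]\times\R$ inside $\R\times J^*$, and it misses $A$ there. Since $J$ meets $Y'$, \eqref{eq:slices} gives
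\begin{equation}\label{eq:deficit}
\big|T_{a(z)}\big((f-f_J)\one_{\R\times J^*}\big)(z)\big|=\int f_J(x)\dd x\gtrsim\delta^5.
\end{equation}

Let $\E_k$ average in $y$ over dyadic intervals of length $2^{-k}$, and put $D_k=\E_{k+1}-\E_k$. For $|J|=2^{-k}$ decompose
\[ f-f_J=(\E_kf-f_J)+\sum_{j\geq0}D_{k+j}f. \]
Stretch the $y$-axis by $2^k$. Then $(D_{k+j}f)\one_{\R\times J^*}$ takes the form $g-g(\cdot-(0,2^{-j-1}))$, where $g$ is its restriction to the lower halves of the dyadic intervals of length $2^{-j}$. Write $\|g\|_J^4=|J|^{-1}\int_{\R\times J^*}|g|^4$. From \eqref{eq:deficit} and \eqref{eq:improving}, with $\Lambda=[1,2]$, we get
\begin{equation}\label{eq:eJ}
\delta^5\theta_J^{1/5}\lesssim e_J:=\|\E_kf-f_J\|_J+\sum_{j\geq0}2^{-j/11}\|D_{k+j}f\|_J.
\end{equation}

We claim that $\sum_J|J|e_J^4\lesssim1$. All functions in \eqref{eq:eJ} are bounded by $1$, so their fourth powers may be replaced with squares. By H\"older's inequality and the bounded overlap of the $J^*$ of a given length, the second term contributes at most a constant times
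\[ \sum_{j\geq0}2^{-j/11}\sum_k\|D_{k+j}f\|_2^2\lesssim\|f\|_2^2\leq1. \]
The first contributes $O(\sum_k\|\tau_k\E_kf-\E_kf\|_2^2)$, where $\tau_k$ is vertical translation by $2^{-k}$. We have $\E_kf=\sum_{-\infty<l<k}D_lf$ in $\textup{L}^2$, and $D_lf$ is constant in $y$ on dyadic intervals of length $2^{-l-1}$. Therefore
\[ \|\tau_k\E_kf-\E_kf\|_2\lesssim\sum_{l<k}2^{(l-k)/2}\|D_lf\|_2, \]
and Young's inequality for sequences proves the claim.

Combining it with \eqref{eq:theta} and \eqref{eq:eJ}, we conclude
\[ \delta^5\lesssim\sum_J|J|\theta_J\lesssim(\rho')^{\sigma/5}\sum_J|J|\theta_J^{4/5}\lesssim(\rho/\delta)^{\sigma/5}\delta^{-20}. \]
This bounds $\delta$ by a constant times a positive power of $\rho$. \qed

\section{Proof of Proposition~\ref{prop:cells}}\label{sec:cells}

We first treat one target square seen from many directions. Recall that now $\beta>1$.

\begin{lemma}\label{lem:target}
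There is a dyadic $w_0\leq1/8$ with the following property. Let $Q,Q_1,\ldots,Q_n$ be nonoverlapping closed axis-parallel squares of side $w\leq w_0$, with centers $z_0,z_1,\ldots,z_n$. Suppose that $z_0-z_i=(u_i,v_i)$, where $1\leq u_i\leq2$ and the slopes $v_i/u_i\in[1,4]$ are $w$-separated. Let a compact set $A$ have density at least $\alpha$ in each square. Then there are $z\in A\cap\bigcup_iQ_i$ and an interval $I$ with
\[ |I|\gtrsim\frac{n\alpha^2w^2}{\log(1/(\alpha w))} \]
such that $z+\Gamma_a(0)$ meets $A\cap Q$ for every $a\in I$.
\end{lemma}

\begin{proof}
Note that $n\lesssim1/w$. For $z=(x,y)\in\bigcup_iQ_i$ and $z'=(x',y')$ in the concentric square $3Q$, we have $1/2\leq x'-x\leq3$. Put $\pi_z(z')=(y'-y)/(x'-x)^\beta$. The set $\pi_z(3Q)$ is an interval of length $O(w)$ inside a fixed compact interval $\Lambda\subseteq(0,\infty)$. Take $\psi=1$ on $[1/2,3]$. For $g$ supported in $3Q$, write $F_zg(a)=T_ag(z)$, $a\in\R$, so that
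\[ \widehat{F_zg}(\tau)=\int g(z')(x'-x)^{-\beta}e^{-i\tau\pi_z(z')}\dd z'. \]
We will use the energy
\[ \mathcal{E}(F):=\int|\tau||\widehat F(\tau)|^2\dd\tau=\iint\frac{|F(a)-F(a')|^2}{|a-a'|^2}\dd a\dd a'. \]
The main estimate is that, for smooth $g$ supported in $2Q$,
\begin{equation}\label{eq:energy}
\sum_{i=1}^n\int_{Q_i}\mathcal{E}(F_zg)\dd z\lesssim w\|g\|_2^2.
\end{equation}

First consider one square $Q_i$ and a smooth $g$ supported in $3Q$. Fix $x$ and substitute $t=u^\beta$. Then $F_{(x,y)}g(a)=\int G(t,y+at)\dd t$ for all $y\in\R$, where $G$ is supported in $t\sim1$ and $\|G\|_2\sim\|g\|_2$. If $\widetilde G$ is the Fourier transform of $G$ in its second variable, then for $\tau\neq0$
\[ \widehat{F_{(x,y)}g}(\tau)=\int\widetilde G(\tau/\eta,\eta)e^{i\eta y}\frac{\textup{d}\eta}{|\eta|}. \]
Plancherel's theorem in $y$ and the substitution $\tau=t\eta$ give $\int_\R\mathcal{E}(F_{(x,y)}g)\dd y=4\pi^2\iint t|G|^2$. Integrating in $x$, we obtain
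\begin{equation}\label{eq:onesquare}
\int_{Q_i}\mathcal{E}(F_zg)\dd z\lesssim w\|g\|_2^2.
\end{equation}

To sum in $i$, let $\nu_i=\nabla\pi_{z_i}(z_0)=u_i^{-\beta}(-\beta v_i/u_i,1)$. These vectors have length $\sim1$, the angles between the lines $\R\nu_i$ are $\gtrsim w$, and $|\nabla\pi_z-\nu_i|\leq C_0w$ on $3Q$ for $z\in Q_i$. The cones
\[ S_i:=\{\xi\neq0:\dist(\xi,\R\nu_i)\leq C_1w|\xi|\} \]
have bounded overlap. If $C_1$ is large and $w_0$ is small, then
\begin{equation}\label{eq:nonstat}
|\xi-\tau\nu_i|\geq2C_0w|\tau|\qquad(\xi\notin S_i,\ \tau\in\R);
\end{equation}
to see this, distinguish whether $|\xi|\geq|\tau\nu_i|/2$. Let $\chi$ be a bump function adapted to $3Q$ and equal to $1$ on $2Q$. Write $g=\chi g_i+\chi h_i$, where $\widehat{g_i}=\widehat g\one_{S_i}$ and $h_i=g-g_i$. By \eqref{eq:onesquare} and bounded overlap, the terms $\chi g_i$ contribute $O(w\|g\|_2^2)$ to \eqref{eq:energy}.

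For $z\in Q_i$ and $\xi\notin S_i$ put $D=w|\xi-\tau\nu_i|$. After rescaling $Q$ to unit size, \eqref{eq:nonstat} shows that the phase $\xi\cdot z'-\tau\pi_z(z')$ has gradient of size $\sim D$ and higher derivatives $O(w^2|\tau|)=O(D)$. Integration by parts gives
\[ \Big|\int\chi(z')(x'-x)^{-\beta}e^{i(\xi\cdot z'-\tau\pi_z(z'))}\dd z'\Big|\lesssim w^2(1+D)^{-6}. \]
By Fourier inversion and the Cauchy--Schwarz inequality,
\[ \big|\widehat{F_z(\chi h_i)}(\tau)\big|^2\lesssim\int_{\R^2\setminus S_i}|\widehat g(\xi)|^2w^2(1+D)^{-6}\dd\xi. \]
Since $|\tau|\lesssim(|\xi|+1/w)(1+D)$, integration in $\tau$ yields
\[ \mathcal{E}(F_z(\chi h_i))\lesssim\int_{\R^2\setminus S_i}|\widehat g(\xi)|^2\frac{1+w|\xi|}{(1+w\dist(\xi,\R\nu_i))^2}\dd\xi. \]
Among the lines with $\xi\notin S_i$, the $j$th closest to $\xi$ is at distance $\gtrsim jw|\xi|$. The sum of the fractions over these $i$ is therefore
\[ \lesssim(1+w|\xi|)\min\{w^{-1},(w^2|\xi|)^{-1}\}\lesssim w^{-1}. \]
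Multiplying by $|Q_i|=w^2$ completes the proof of \eqref{eq:energy}.

Now let $E=A\cap Q$ and $\varepsilon=(\alpha w)^{33}$. Let $g\geq0$ be a standard mollification of $\one_E$ at scale $\varepsilon$, supported in $2Q$. By \eqref{eq:improving}, $\|T^*(\one_E-g)\|_5\lesssim\varepsilon^{1/11}$. The set $A\cap\bigcup_iQ_i$ has measure at least $n\alpha w^2$. By \eqref{eq:energy} and Chebyshev's inequality, it contains a point $z$ such that $F:=F_zg$ satisfies
\begin{equation}\label{eq:goodpin}
\mathcal{E}(F)\lesssim\frac{|E|}{n\alpha w},\qquad T^*(\one_E-g)(z)\lesssim(\alpha w)^2.
\end{equation}
The function $F$ is nonnegative and supported in $\pi_z(3Q)$. Its Lipschitz constant is $O(1/\varepsilon)$, and $\int F\sim|E|\geq\alpha w^2$.

Suppose that the compact set $\pi_z(E)$ contains no interval of length $\ell$, where $\ell\leq w$. Cover the support of $F$ with $O(w/\ell)$ nonoverlapping intervals $J_0$ of length $\ell$. Each contains a rational $a\notin\pi_z(E)$, and $F(a)\lesssim(\alpha w)^2$ by \eqref{eq:goodpin}. Bisect repeatedly to get $J_0\supseteq J_1\supseteq\cdots\supseteq J_L\ni a$, with $L=\lceil2\log_2(1/\varepsilon)\rceil$. Then $F\lesssim(\alpha w)^2$ on $J_L$. By the Cauchy--Schwarz inequality, the averages of $F$ over $J_k$ and $J_{k+1}$ differ by at most
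\[ \Big(\iint_{J_{k+1}\times(J_k\setminus J_{k+1})}\frac{|F(b)-F(b')|^2}{|b-b'|^2}\dd b\dd b'\Big)^{1/2}. \]
As $J_0$ and $k$ vary, these $O(Lw/\ell)$ rectangles do not overlap. Telescoping and summing give
\[ |E|\lesssim\int F\lesssim\alpha^2w^3+\big(Lw\ell\,\mathcal{E}(F)\big)^{1/2}. \]
The first term on the right is at most $w|E|$ and can be absorbed if $w_0$ is small. Now \eqref{eq:goodpin} gives $\ell\gtrsim n\alpha|E|/L\geq n\alpha^2w^2/L$. Thus $\pi_z(E)$ contains an interval whose length is a small constant multiple of $n\alpha^2w^2/L$.
\end{proof}

It remains to find such squares among the cells of $H$, which we call heavy. Put $M=1/q$ and $N_0=1/w_0$, and take $C_*\geq8N_0$. The unit square consists of $q/p$ blocks of $M\times M$ cells, so one block contains at least $8N_0M$ heavy cells. Index its cells by $(i,j)\in\{1,\ldots,M\}^2$.

For $t\in[2,3]$, sort these heavy cells by the value of $\lfloor j-ti\rfloor$. There are at most $4M$ classes, and each has at most one cell in any column. Discard the $N_0$ leftmost cells of every class. At least half of the heavy cells remain, and each remaining $(i,j)$ has a heavy partner $(i-k,j-l)$ with
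\begin{equation}\label{eq:partner}
N_0\leq k<M,\qquad|l-tk|<1.
\end{equation}
By Fubini's theorem, some heavy cell $Q$ has such a partner for a set of $t$ of measure at least $1/2$. The dyadic numbers $N_0\leq N<M$ sum to less than $M$. So for one of them, $Q$ has a partner with $N\leq k<2N$ for a set of $t$ of measure at least $N/(2M)$. A maximal $(3/N)$-separated subset of this set gives $n\geq N^2/(12M)$ partners whose slopes $l/k\in[1,4]$ are $(1/N)$-separated.

Apply $(x,y)\mapsto(x/(Np),y/(Nq))$ and then Lemma~\ref{lem:target} with $w=1/N$. Returning to the original coordinates multiplies the parameter by $N^{1-\beta}qp^{-\beta}$. Since $nw^2\gtrsim q$ and $N^{1-\beta}\geq q^{\beta-1}$, the resulting interval has the required length, and $\sup I\lesssim qp^{-\beta}$. By \eqref{eq:partner}, the differences $(u,v)$ that we found satisfy $p\leq u\leq1$ and $v/u\geq(l-1)/(k+1)\geq1$. Hence $a=v/u^\beta\geq1$. \qed

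\section{Proofs of Theorems~\ref{thm:all}, \ref{thm:sharp}, and \ref{thm:fixed}}

In the existence statements for sets of measure at least $\delta$, we first replace $A$ with a compact subset of measure at least $\delta/2$.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Proposition~\ref{prop:all} bounds $|X(A;(0,1],\rho)|$ by $O(\rho^c)$. For $a\geq1$, interchanging the axes turns $\Gamma_a(\rho a^{-1/\beta})$ into the curve with exponent $1/\beta$, parameter $a^{-1/\beta}\in(0,1]$, and gap $\rho^\beta$. The same proposition thus bounds the measure of the points $z\in A$ from which one of these curves misses $A$ by $O(\rho^{c'})$. If $\rho=\delta^C$ and $C$ is large, the two exceptional sets cannot cover $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\rho=2^{-k_0}$ and $q_k=2^k\rho$ for $0\leq k\leq k_0$. We will choose nondecreasing dyadic numbers $p_k\in[\rho,q_k]$ and thresholds $\alpha_k\in(0,1]$ with $\sum_k\alpha_kq_k\lesssim\rho$. Let $H_k$ be the set in Proposition~\ref{prop:cells} for $(p_k,q_k,\alpha_k)$. Up to boundaries, $H_k\setminus H_{k-1}$ is a union of cells of level $k-1$ in which $A$ has density less than $\alpha_{k-1}$. If $|H_k|<C_*q_k$ for all $k$, then
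\[ |A|\leq|H_0|+\sum_{k=1}^{k_0}\alpha_{k-1}|H_k|+\alpha_{k_0}\lesssim\rho. \]
Choose $\rho\sim\delta$ so small that this is false. Then Proposition~\ref{prop:cells} applies at some level $k$ and gives a gap of at least $\rho$.

For (a), take $p_k=\rho$ and $\alpha_k=2^{-k(1+\beta)/2}$. The sum $\sum_k\alpha_kq_k$ is $O(\rho)$ because $\beta>1$. Moreover, $\alpha_k^2q_k^{1+\beta}p_k^{-\beta}=\rho$, so $|I|\gtrsim\rho/\log(1/\delta)$.

For (b), take $\alpha_k=2^{-k}/(k_0+1)$, and let $p_k$ be $\max\{\rho,(\rho q_k)^{1/\beta}\}$ rounded down to a dyadic number. Since $\beta\leq2$, we have $p_k\leq q_k$. Also $q_k/p_k^\beta\lesssim1/\rho$ and
\[ \alpha_k^2q_k^{1+\beta}p_k^{-\beta}\geq\frac{\min\{\rho^{2-\beta}q_k^{\beta-1},\rho q_k^{\beta-2}\}}{(k_0+1)^2}\geq\frac{\rho}{(k_0+1)^2}. \]
This gives $|I|\gtrsim\delta/\log^3(1/\delta)$.

For (c), put $K=\lceil4/\kappa\rceil$ and $a_*=(2K)^\beta$. Take a Besicovitch set: a compact null set $B\subseteq[0,1]\times\R$ containing a segment $\{(t,h(m)+mt):0\leq t\leq1\}$ for each slope $m\in[0,\beta a_*]$. An affine image of Kahane's set \cite{Kah} will do. Starting with $\lambda_1=1$, for $1\leq j<K$ set $d_j=\lambda_j/(2a_*)$, choose $0<\eta_j\leq\lambda_j$ so that
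\[ B_j:=B+(\{0\}\times[-\eta_j,\eta_j])\quad\text{has measure at most }d_j/4, \]
and put $\lambda_{j+1}=\eta_j/2$. None of these choices depends on $\delta$.

Let $\delta\leq1/4$, $w=2\delta/K<\kappa\delta$, and $S_j=[j/K,j/K+w]\times[0,1]$ for $0\leq j<K$. From each $S_j$ with $j\geq1$ remove
\[ (j/K,0)+w\big(B_j+(\{0\}\times d_j\mathbb{Z})\big). \]
This periodic set occupies at most a quarter of each period, hence at most half of $S_j$. The union $A$ of what remains has measure at least $Kw/2=\delta$.

Take $z=(x,y)\in S_i$ and an interval $I$ of length $\kappa\delta$. The curve $z+\Gamma_a(\kappa\delta)$ can only meet the strips with $j>i$, and it misses them all if $a>a_*$. So assume $I\subseteq(0,a_*]$. We claim that, for $j>i$, any interval $[b,b+\lambda_jw]\subseteq I$ contains a closed interval of length $\lambda_{j+1}w$ whose curves miss $A\cap S_j$. Applying this for $j=i+1,\ldots,K-1$ proves (c).

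Put $D=j/K-x\in[1/(2K),1]$ and $m=\beta bD^{\beta-1}$. For $a\in[b,b+\lambda_jw]$ and $0\leq t\leq1$,
\[ \frac{y+a(D+wt)^\beta}{w}=\frac{y+aD^\beta}{w}+mt+O_\kappa(w). \]
As $a$ runs through the left half of the interval, the first term on the right increases by at least $d_j$. So it belongs to $h(m)+d_j\mathbb{Z}$ at some $a'$ in that half. For $a\in[a',a'+\lambda_{j+1}w]$ it stays within $\eta_j/2$ of that value. If $\delta$ is small, the error is also at most $\eta_j/2$, and these curves cross $S_j$ inside the removed set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $s$ be as in Proposition~\ref{prop:fixed}. For (a), take $\sigma=1/C$. Then $|X(A;I,c\delta^C)|\lesssim c^\sigma\delta$, which is less than $|A|$ for small $c$.

For (b), choose $\sigma<s$ and $d$ with $2-\sigma/\beta<d<\dim_{\textup{H}}A$. Frostman's lemma gives a probability measure $\mu$ on a compact set $A_0\subseteq A$ such that disks of radius $r$ have measure $O(r^d)$. We may assume $A_0\subseteq[0,1]^2$. Covering an $r$-box with squares of side $r^\beta$ shows that $\Theta_\mu(r)=O(r^{\sigma-\beta(2-d)})$, which tends to $0$ with $r$. By Proposition~\ref{prop:fixed}, $\mu(X(A_0;[1/n,n],1/k))\to0$ as $k\to\infty$ for each $n$. Any point of $A_0$ outside the $\mu$-null set $\bigcup_n\bigcap_kX(A_0;[1/n,n],1/k)$ has the required property.

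For (c), we use the trace-zero lattice of \cite{Poh}. Fix a totally real number field of degree $d$, embedded in $\R$; constants may now depend on it. Let $\mathcal{O}(R)$ consist of its algebraic integers with all conjugates in $[-R,R]$. By lattice point counting, for large $R$ this set has $\sim R^d$ elements, of which $\sim R^{d-1}$ have trace zero. Its nonzero elements have modulus at least $R^{1-d}$, since their norms are nonzero integers. Consider the $\sim R^{3d-2}$ points
\[ (m/R,n/R^2),\qquad m\in\mathcal{O}(R),\quad n\in\mathcal{O}(R^2),\quad\operatorname{Tr}n=0. \]
If $(u,v)$ is the difference of two distinct such points, then $R^2(v-u^2)\in\mathcal{O}(6R^2)$. It is nonzero, because nonzero squares have positive trace. Hence $|v-u^2|\geq8h$, where $h:=6^{1-d}R^{-2d}/8$.

Center an axis-parallel square of side $h$ at each point. Differences between points of distinct squares still satisfy $v\neq u^2$. In particular, the squares are disjoint, their union has measure $\sim R^{-d-2}$, and its differences of the form $(u,u^2)$ have $|u|\leq h$. Stretch it vertically by the prescribed $a$ and intersect it with a suitable unit square. We get a set of measure $\delta\sim R^{-d-2}$ in which every difference $(u,au^2)$ has $|u|\lesssim\delta^{2d/(d+2)}$. Choose $d$ with $2d/(d+2)>C$ and let $R\to\infty$.
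\end{proof}

\end{document}
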